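\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\adm}{\mathrm{ADM}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\dv}{d\mathrm{vol}}

\begin{document}

\begin{center}
{\Large\bf ADM AND HOLONOMY QUANTIZATIONS OF\\[1ex]
(2+1)-DIMENSIONAL GRAVITY AT HIGHER GENUS}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a negative cosmological constant and a closed surface of any genus $g\ge2$, we construct the ADM quantum theory in York time and a unitary map to it from the K\"ahler quantization of the space of holonomies. The map exists for every $\hbar$ and commutes with the mapping class group. At each time it matches the observables of the two theories up to $O(\hbar)$ in operator norm. It provides time-dependent moduli and momentum operators in the holonomy picture, which had been available only for the torus.
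\end{abstract}

\section{Introduction}

General relativity in 2+1 dimensions has finitely many degrees of freedom, but it retains diffeomorphism invariance and has no preferred clock. It can be quantized in several ways, so it is one of the few settings in which one can ask whether different approaches to quantum gravity agree.

Two approaches are particularly natural. In ADM quantization \cite{Mon,HN}, the constraints are solved on slices of constant mean curvature, and wave functions on Teichm\"uller space evolve by a Schr\"odinger equation. The variables describe the geometry of space, but a slicing has been chosen. In holonomy quantization \cite{Wit}, one quantizes the space of entire spacetimes. No slicing is needed, but the states carry no evident information about what happens at a given time.

For the torus with $\Lambda<0$, Carlip and Nelson \cite{CN} connected the two. They expressed the ADM modulus and momentum in terms of the holonomies and promoted these expressions to time-dependent operators. They later found the transformation between the two representations and a splitting of the holonomy Hilbert space into ``fundamental regions'' for the modular group \cite{CN2}. Related torus results appear in \cite{Car,And,Eza}. All of this work uses closed-form classical solutions. For $g\ge2$ no such formulas are known, and even the ADM Hamiltonian is defined only through a nonlinear elliptic equation. The extension to higher genus was proposed in \cite{CN} and is still listed as open in the review \cite{Rev}.

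This paper carries out that extension for every $g\ge2$. On the holonomy side we use the standard K\"ahler quantization of two copies of Teichm\"uller space \cite{Ver,KP,Ebe,CEZ}. For every $\hbar>0$ we construct unitary operators $U_\tau:\HH_\hol\to\HH_\adm$ that solve the ADM Schr\"odinger equation in York time $\tau$ and commute with the mapping class group, both exactly. If $\Phi_\tau$ is the classical map from holonomies to ADM data and $Q$ denotes quantization, then
\begin{equation}\label{main}
\big\|U_\tau^\dagger\,Q_\adm(f)\,U_\tau-Q_\hol(f\circ\Phi_\tau)\big\|\le C\hbar
\end{equation}
for smooth observables $f$ of compact support modulo the mapping class group. No explicit solution is used. We also obtain exact bounds on the quantum area of the slices, and a version of \eqref{main} in which the mapping class group is gauged.

Section 2 recalls the two classical descriptions. Section 3 derives the estimates on the Hamiltonian that replace an explicit solution. In section 4 we define the two quantum theories, construct $U_\tau$, and obtain the time-dependent operators. Section 5 discusses the scope of the result. The semiclassical estimates are proved in the appendix.

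At higher genus, the classical relation between the two descriptions has been studied in \cite{Puz,KS,SS,MST}. Kim and Scarinci \cite{KimS} have quantized the holonomies of punctured surfaces in shear coordinates. Several of our tools come from elsewhere. Charles \cite{Cha} has compared different polarizations of a compact manifold by unitary operators, and our coherent states are a variant of those of Wunsch and Zworski \cite{WZ}. Restriction to the diagonal followed by polar decomposition is familiar for symmetric domains \cite{OZ}. What has to be added here is a unitary comparison of a real and a complex polarization on a noncompact phase space, compatible with an infinite discrete group and with the gravitational dynamics.

\section{Classical Theories}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, let $\Lambda=-1/\alpha^2$, and set $16\pi G=1$. The Teichm\"uller space $\T$ has real dimension $d=6g-6$. We write $\Gamma$ for the mapping class group, divided in genus two by the hyperelliptic involution. It acts effectively and properly discontinuously on $\T$, and its abelianization is finite.

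\subsection{ADM Formalism}

Take the mean curvature $\tau$ as time. After the constraints are solved \cite{Mon,HN,AMT}, the data on a slice form a point $z=(m,p)$ of $T^*\T$. Here $m$ is a hyperbolic metric $\bar g$, and $p$ is the real part of a holomorphic quadratic differential. The spatial metric is $e^{2\lambda}\bar g$, where $\lambda$ is the unique solution of
\begin{equation}\label{lich}
\bar\Delta\lambda+1=\mu e^{2\lambda}-qe^{-2\lambda},\qquad
\mu=\tfrac14\tau^2-\Lambda,\qquad q=\tfrac12p^{ij}p_{ij}.
\end{equation}
The reduced action is $\int(p\cdot dm-H\,d\tau)$, and the Hamiltonian is the area,
\begin{equation}
H(m,p,\tau)=\int_\Sigma e^{2\lambda}\sqrt{\bar g}\,d^2x .
\end{equation}
It is $\Gamma$-invariant, and it is smooth by the implicit function theorem. Our conventions are $\theta=p\cdot dm$, $\omega=d\theta$, $\omega(X_f,\cdot)=-df$ and $\{m,p\}=1$.

\subsection{Holonomy Formalism}

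We use three known results.
\begin{enumerate}
\item Maximal globally hyperbolic spacetimes on $\mathbb{R}\times\Sigma$ correspond bijectively to pairs of Fuchsian holonomies $(h^+,h^-)\in\PP=\T\times\T$ \cite{Mess}.
\item Each spacetime has exactly one slice of mean curvature $\tau$ for each real $\tau$. The map $\Phi_\tau:\PP\to T^*\T$ giving the data on that slice is an equivariant diffeomorphism, and $\Phi_\tau\circ\Phi_0^{-1}$ is the flow of $H$ \cite{AMT,BBZ,KS}. The map $\Phi_0$ sends the diagonal to the zero section.
\item With a suitable ordering of the two factors,
\begin{equation}\label{symp}
\Phi_0^*\omega=\Omega^+-\Omega^-,
\end{equation}
where $\Omega$ is a positive constant multiple of the Weil--Petersson K\"ahler form (\cite{SS}; see also \cite[Theorems B and C]{MST}).
\end{enumerate}
From now on we identify $\PP$ with $T^*\T$ by $\Phi_0$.

Let $\Sy$ be the space of smooth functions on $\PP$ that are supported in $\Gamma K$ for some compact $K$, and whose derivatives of each order are bounded in an invariant metric. It contains all smooth functions of compact support, and all invariant ones with compact support in $\PP/\Gamma$. Cut-off moduli, momenta and traces of holonomies are examples. Since the flow of $H$ is equivariant, it preserves $\Sy$.

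\section{Classical Solutions}

Although \eqref{lich} cannot be solved explicitly, its dependence on time can be controlled uniformly over phase space. Put $e^{2u}=\mu e^{2\lambda}$ and $\nu=\mu qe^{-4u}$, so that
\begin{equation}\label{ueq}
\bar\Delta u+1=e^{2u}(1-\nu).
\end{equation}
Holomorphicity gives $\bar\Delta\log q=-4$ away from the zeros of $q$. Hence $\bar\Delta\log\nu=-4e^{2u}(1-\nu)$ there. Evaluating at a maximum of $\nu$, we recover the familiar bound $0\le\nu\le1$.

Let a prime denote $\mu\,\partial/\partial\mu$ at fixed $(m,p)$. Then $\nu'=\nu(1-4u')$, and
\begin{equation}\label{uprime}
\bar\Delta u'=e^{2u}\left[2(1+\nu)u'-\nu\right].
\end{equation}
At a maximum of $u'$ the bracket is nonpositive, and at a minimum it is nonnegative. Therefore $0\le u'\le1/4$. Differentiating again gives
\[
\bar\Delta u^{(k)}=e^{2u}\left[2(1+\nu)u^{(k)}+\hbox{a polynomial in }\nu,u',\dots,u^{(k-1)}\right].
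\]
By the same argument and induction, each $u^{(k)}$ with $k\ge1$ is bounded by a numerical constant. Since $H=\mu^{-1}\int e^{2u}$, it follows that
\begin{equation}\label{Hbound}
-H\le H'\le-\tfrac12H,\qquad |H^{(k)}|\le C_kH
\end{equation}
on all of $\PP$.

The product $\mu H$ depends on $\mu$ and $p$ only through $\sqrt\mu\,p$. The first bound in \eqref{Hbound} therefore also limits the growth in the momentum:
\begin{equation}\label{growth}
0<H(m,p,\tau)\le C(1+|p|),
\end{equation}
locally uniformly in $m$ and $\tau$.

\section{Quantum Theories}

We shall realize both Hilbert spaces as subspaces of $L^2(\PP)$, with the Liouville measure and with $\Gamma$ acting by pull-back. On this space define
\begin{equation}
\nabla=d-\frac i\hbar\theta,\qquad \tilde f=f-i\hbar\nabla_{X_f},
\end{equation}
the usual prequantum connection and operators. The symbol $O(\hbar^k)$ refers to the operator norm as $\hbar\to0$.

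\subsection{ADM Quantization}

The ADM Hilbert space is $\HH_\adm=L^2(\T)$, with the Weil--Petersson volume. We need an operator ordering that applies to a function known only implicitly, and that preserves inequalities such as \eqref{Hbound}. Coherent states provide one.

The Weil--Petersson exponential map at $m$ is a diffeomorphism from its domain onto $\T$ \cite{Wol}. Write $v=\exp_m^{-1}x$ and $\dv(x)=j(m,x)\,dv$. Fix a smooth invariant cutoff $\eta(m,x)\ge0$ that equals $1$ near the diagonal and is properly supported. The last condition means that if either point stays in a compact set, so does the other. Put
\[
\kappa(m,x)=N(x)^{-1/2}\,\eta(m,x)\,e^{-|v|^2/2\hbar},
\]
with $N(x)$ chosen so that $\int\kappa^2\,\dv(m)=1$, and define
\begin{equation}\label{W}
(W\psi)(m,p)=(2\pi\hbar)^{-d/2}\int e^{-ip\cdot v/\hbar}\,\kappa\,j^{-1/2}\,\psi(x)\,\dv(x).
\end{equation}
Plancherel's theorem gives $\int|W\psi|^2dp=\int\kappa^2|\psi|^2\dv(x)$. Integrating over $m$, we see that $W:\HH_\adm\to L^2(\PP)$ is an equivariant isometry. Set
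\[
\Pi_\adm=WW^\dagger,\qquad Q_\adm(f)=W^\dagger fW .
\]
The appendix shows that for $f\in\Sy$ this is an ordinary semiclassical pseudodifferential operator with principal symbol $f$. It thus differs from the other usual orderings by $O(\hbar)$.

Define the Hamiltonian through the quadratic form
\begin{equation}
h_\tau(\psi)=\int_\PP H(z,\tau)\,|W\psi(z)|^2\,dz ,
\end{equation}
on the set of $\psi$ for which the integral is finite. The form is closed, because $W$ is an isometry and multiplication by $H^{1/2}$ is closed. If $\psi\in C_c^\infty$, then $W\psi$ has compact support in $m$ and decays rapidly in $p$, so by \eqref{growth} the domain is dense. Thus $h_\tau$ defines a positive self-adjoint operator $\hat H(\tau)$. By \eqref{Hbound}, the form domain $\mathcal D$ is independent of $\tau$, and $h_\tau$ is smooth in $\tau$ as a bounded form on $\mathcal D$.

We can now apply Kisy\'nski's theorem \cite{Kis}. For a $C^2$ family of closed semibounded forms with common domain, it gives a unique unitary propagator $S(\tau)$, with $S(0)=1$, that preserves $\mathcal D$. For $\psi$ in the domain of $\hat H(0)$, the vector $\psi_\tau=S(\tau)\psi$ is continuous in $\mathcal D$, is $C^1$ in $\HH_\adm$, and satisfies
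\begin{equation}\label{schr}
i\hbar\,\partial_\tau\psi_\tau=\hat H(\tau)\psi_\tau .
\end{equation}
By uniqueness, $S(\tau)$ commutes with $\Gamma$.

The classical bounds survive exactly. For such a solution,
\[
\frac{d}{d\tau}h_\tau(\psi_\tau)=(\partial_\tau h_\tau)(\psi_\tau),
\]
since the remaining terms in the difference quotient tend to $2\,\mathrm{Re}\langle\hat H\psi_\tau,\partial_\tau\psi_\tau\rangle=0$. Integrating \eqref{Hbound} from $0$ to $\tau$ and taking closures, we obtain the inequalities of forms
\begin{equation}\label{area}
s^2\hat H(0)\le S(\tau)^\dagger\hat H(\tau)S(\tau)\le s\,\hat H(0),\qquad
s=\left(1+\tfrac14\alpha^2\tau^2\right)^{-1/2}.
\end{equation}
In the parametrization $\tau=-(2/\alpha)\cot(2t/\alpha)$ of \cite{CN}, we have $s=\sin(2t/\alpha)$. The torus Hamiltonian found there has precisely the time dependence of the upper bound.

The evolution also has the correct classical limit. Fix $\tau_1$ and $f\in\Sy$, and put $f_\tau=f\circ\Phi_{\tau_1}\circ\Phi_\tau^{-1}$. Then $\partial_\tau f_\tau+\{f_\tau,H\}=0$. According to \eqref{Hcomm} of the appendix,
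\[
\frac{d}{d\tau}S^\dagger Q_\adm(f_\tau)S
=S^\dagger\Big(Q_\adm(\partial_\tau f_\tau)+\frac i\hbar[\hat H,Q_\adm(f_\tau)]\Big)S=O(\hbar),
\]
first between vectors in the domain of $\hat H(0)$ and then by continuity. Integration gives
\begin{equation}\label{egorov}
S(\tau)^\dagger Q_\adm(f)S(\tau)=Q_\adm(f\circ\Phi_\tau)+O(\hbar),
\end{equation}
uniformly on bounded intervals of $\tau$.

\subsection{Quantizing the Space of Holonomies}

The Bers embedding realizes $\T$ as a bounded contractible pseudoconvex domain, with coordinates $\xi\in\mathbb{C}^{3g-3}$. We may therefore write $\Omega=i\partial\bar\partial\varphi$. Let $\mathcal B$ be the Hilbert space of holomorphic top forms $s$ on $\T$ with $\int|s|^2e^{-\varphi/\hbar}<\infty$. For every $\hbar>0$ and every point of $\T$, some $s\in\mathcal B$ is nonzero at that point \cite[Theorem 4.4.4]{Hor}. The holonomy Hilbert space is
\begin{equation}
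\HH_\hol=\mathcal B\otimes\overline{\mathcal B}.
\end{equation}
It consists of holomorphic top forms on $\PP=\T\times\overline\T$, whose K\"ahler form is \eqref{symp}. Call this complex structure $J_\hol$.

For $\gamma\in\Gamma$ we have $\gamma^*\varphi-\varphi=2\,\mathrm{Re}\,k_\gamma$, with $k_\gamma$ holomorphic and unique up to an imaginary constant. The map $s\mapsto e^{-k_\gamma/\hbar}\gamma^*s$ is unitary. The constants cancel between the two factors, so $\Gamma$ acts on $\HH_\hol$ without a projective phase.

To place $\HH_\hol$ in $L^2(\PP)$, first absorb the factor $e^{-(\varphi^++\varphi^-)/2\hbar}$ into the wave function. The connection associated with the weight is then $d-i\vartheta/\hbar$ with $d\vartheta=\omega$. The group acts by pull-back times $e^{-iA_\gamma/\hbar}$, where
\[
A_\gamma=\mathrm{Im}\,k_\gamma(h^+)-\mathrm{Im}\,k_\gamma(h^-),\qquad \gamma^*\vartheta-\vartheta=dA_\gamma .
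\]
Since $\PP$ is simply connected, $\vartheta-\theta=dI$ for a function $I$. The quantities $\gamma^*I-I-A_\gamma$ are constants and define a homomorphism $\Gamma\to\mathbb{R}$, which must vanish. Multiplication by $e^{-iI/\hbar}$ thus turns the connection into $\nabla$ and the action into pull-back.

The bundle of top forms has a canonical invariant unit section along the diagonal. Parallel transport along the rays of $T^*\T$ extends this section to $\PP$. In the resulting trivialization,
\begin{equation}\label{holo}
\HH_\hol=\{\Psi\in L^2(\PP):\ \bar\partial\Psi=0\},\qquad \bar\partial=(\nabla+i\beta)^{0,1},
\end{equation}
where $\beta$ is a real invariant one-form independent of $\hbar$. Let $\Pi_\hol$ be the orthogonal projection onto this subspace. Observables are the Toeplitz operators
\[
Q_\hol(f)=\Pi_\hol\,f\,\Pi_\hol ,
\]
which are unaffected by the changes of trivialization just made.

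\subsection{Relating the Two Theories}

Identify $\HH_\adm$ with the range of $W$. The obvious way to pass from one subspace to the other is to project. The projection has the right semiclassical behavior, but it might have a kernel or cokernel. We shall remove these by an arbitrarily small perturbation.

The perturbation comes from restriction to the diagonal. For an orthonormal basis $s_i$ of $\mathcal B$, let $\varrho=\sum|s_i|^2e^{-\varphi/\hbar}$. Divided by the volume form, this is a positive invariant function on $\T$. With the same convention, define
\begin{equation}
R\Big(\sum c_{ik}\,s_i\otimes\bar s_k\Big)=\varrho^{-1/2}\sum c_{ik}\,s_i\bar s_k\,e^{-\varphi/\hbar}.
\end{equation}
The Cauchy--Schwarz inequality in $k$ shows that $R:\HH_\hol\to L^2(\T)$ has norm at most $1$. It is equivariant. It is also injective, since a holomorphic function on $\T\times\overline\T$ is determined by its values on the diagonal.

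To see that the range is dense, let $\psi$ be orthogonal to it and take $s\ne0$ in $\mathcal B$. The coordinates $\xi$ are bounded, so every polynomial in $\xi$ times $s$ lies in $\mathcal B$. The finite measure $\bar\psi\,R(s\otimes\bar s)\,\dv$ therefore annihilates all polynomials in $\xi$ and $\bar\xi$. By the Stone--Weierstrass theorem it vanishes, and so $\psi=0$. The polar part
\begin{equation}
V=R(R^\dagger R)^{-1/2}
\end{equation}
is thus an equivariant unitary operator from $\HH_\hol$ onto $\HH_\adm$, for every $\hbar$. We need no information about its classical limit.

Next we damp the projection at infinity. By \eqref{W}, the function $\hbar^d\,\Pi_\adm(z,z)$ is independent of $p$, and is locally bounded in $m$ uniformly in $\hbar$. By Cauchy--Schwarz and proper support, $\hbar^d\sum_\gamma|\Pi_\adm(z,\gamma z)|$ has a bound of the same kind. We can therefore fix a smooth invariant function $0<w\le1$, independent of $\hbar$, with
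\begin{equation}\label{w}
\int_{\PP/\Gamma}w^2\sum_\gamma|\Pi_\adm(z,\gamma z)|\,dz<\infty .
\end{equation}
For $0<\delta\le\min(1,\hbar)$, define the following maps from $\HH_\hol$ to $\HH_\adm$:
\begin{equation}\label{U}
B=\Pi_\adm\,w\,\Pi_\hol,\qquad Y=B+\delta V,\qquad U=Y(Y^\dagger Y)^{-1/2}.
\end{equation}
Here $U$ is the partial isometry in the polar decomposition of $Y$. It commutes with $\Gamma$.

\paragraph{Unitarity.}
We claim that $U$ is unitary for all but countably many $\delta$. Write $Y=(L+\delta)V$, where $L=BV^\dagger$. It suffices to show that $L$ and $L^\dagger$ have at most countably many negative eigenvalues.

Let $\mathcal F\subset\T$ be a fundamental domain. On operators commuting with $\Gamma$, the expression $\Tr_\Gamma A=\Tr(1_{\mathcal F}A1_{\mathcal F})$ is a faithful trace \cite{Ati}. By \eqref{w},
\begin{equation}\label{HS}
\Tr_\Gamma LL^\dagger\le\Tr_\Gamma W^\dagger w^2W=\int_{\PP/\Gamma}w^2\,\Pi_\adm(z,z)\,dz<\infty .
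\end{equation}
Take distinct positive numbers $\delta_1,\dots,\delta_k$ and put $N_i=\ker(L+\delta_i)$. Let $E_i$ project onto the closed span of $N_1,\dots,N_i$, and let $e_i=E_i-E_{i-1}$.

The operator $L+\delta_i$ maps the range of $E_i$ into that of $E_{i-1}$, so $e_iLe_i=-\delta_ie_i$. The product $\prod_{l<i}(L+\delta_l)$ kills the range of $E_{i-1}$ and is a nonzero scalar on $N_i$. Hence $e_i$ is injective on $N_i$, and $\Tr_\Gamma e_i$ is at least the trace $\dim_\Gamma N_i$ of the projection onto $N_i$. Consequently
\[
\sum_i\delta_i^2\dim_\Gamma N_i\le\sum_i\Tr_\Gamma(e_iL^\dagger Le_i)\le\Tr_\Gamma LL^\dagger .
\]
The right side is finite and independent of the $\delta_i$. Since the trace is faithful, only countably many of the kernels are nonzero. The same argument applies to $L^\dagger$. We fix a nonexceptional $\delta$ for each $\hbar$.

\paragraph{Matching of observables.}
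Let $(\Pi,\Pi')$ denote the two projections, in either order. The appendix proves that for $f\in\Sy$,
\begin{align}
[f,\Pi]&=O(\hbar^{1/2}),\label{P1}\\
\tilde f\,\Pi&=\Pi f\Pi+O(\hbar),\label{P2}\\
f\,\Pi\,\Pi'\,\Pi&=\sigma f\,\Pi+O(\hbar^{1/2}).\label{P3}
\end{align}
Here $\sigma$ is a smooth, invariant, strictly positive function, the same for both orders. Everything else follows from these three estimates.

On $\HH_\hol\oplus\HH_\adm$, put
\[
Q(f)=\begin{pmatrix}Q_\hol(f)&0\\0&Q_\adm(f)\end{pmatrix},\quad
D=\begin{pmatrix}0&Y^\dagger\\Y&0\end{pmatrix},\quad
\sgn D=\begin{pmatrix}0&U^\dagger\\U&0\end{pmatrix}.
\]
Note that $\|D\|\le2$ and $Y=B+O(\hbar)$. By \eqref{P1}, $\Pi f(1-\Pi)f'\Pi=O(\hbar)$, so
\begin{equation}\label{prod}
Q(f)Q(f')=Q(ff')+O(\hbar).
\end{equation}
By \eqref{P2}, its adjoint, and $[\tilde f,w]=-i\hbar X_fw$,
\[
Q_\adm(f)B=\Pi_\adm\tilde fw\Pi_\hol+O(\hbar)
=\Pi_\adm w\tilde f\,\Pi_\hol+O(\hbar)=BQ_\hol(f)+O(\hbar).
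\]
Hence
\begin{equation}\label{comm}
[D,Q(f)]=O(\hbar).
\end{equation}
Finally, moving $f$ to the left with \eqref{P1} and applying \eqref{P3} gives
\begin{equation}\label{ell}
D^2Q(f)=Q(\sigma w^2f)+O(\hbar^{1/2}).
\end{equation}

We must pass from $D$ to $\sgn D$, which is discontinuous at zero. Choose a real $\chi\in\Sy$ equal to $1$ on the support of $f$, and set $r=\chi/\sigma w^2\in\Sy$. Equations \eqref{prod}, \eqref{comm} and the adjoint of \eqref{ell} yield
\[
Q(f)=Q(\chi)Q(f)+O(\hbar)=Q(r)Q(f)D^2+O(\hbar^{1/2})\,Q(f)+O(\hbar).
\]
Let $E$ be the spectral projection of $D$ for $[-\epsilon,\epsilon]$, where $\epsilon^2\sup|r|\le1/2$. Multiplying on the right by $E$, we find
\[
\|Q(f)E\|\le\big(\tfrac12+C\hbar^{1/2}\big)\|Q(f)E\|+C\hbar .
\]
Thus $Q(f)E=O(\hbar)$, and by taking adjoints, $EQ(f)=O(\hbar)$.

Now choose $\phi\in C_c^\infty(\mathbb{R})$ with $\phi(t)=\sgn t$ for $\epsilon\le|t|\le2$. Then $\sgn D-\phi(D)$ is a bounded function of $D$ times $E$. Moreover, $\|[e^{itD},Q(f)]\|\le|t|\,\|[D,Q(f)]\|$, so Fourier inversion gives $[\phi(D),Q(f)]=O(\hbar)$. It follows that $[\sgn D,Q(f)]=O(\hbar)$, that is,
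\begin{equation}\label{t0}
U^\dagger Q_\adm(f)U=Q_\hol(f)+O(\hbar).
\end{equation}

\subsection{Time-Dependent Operators}

Combining \eqref{schr}, \eqref{egorov} and \eqref{t0}, we have proved the following.

\medskip\noindent{\bf Theorem.} {\it Let $g\ge2$ and $\Lambda<0$. For every $\hbar>0$, the operators $U_\tau=S(\tau)U$ are unitary maps from $\HH_\hol$ onto $\HH_\adm$. They commute with the mapping class group and solve the ADM Schr\"odinger equation \eqref{schr}. For each $f\in\Sy$ and each bounded interval of $\tau$, there is a constant $C$ such that \eqref{main} holds for all $\hbar\le1$.}

\medskip
Holonomy states can now be treated as Heisenberg states. For a Borel function $F$ and a complete vector field $X$ on $\T$, define operators on $\HH_\hol$ by
\begin{equation}
\hat F(\tau)=U_\tau^\dagger FU_\tau,\qquad
\hat p_X(\tau)=U_\tau^\dagger\big(-i\hbar X-\tfrac{i\hbar}2\,\mathrm{div}X\big)U_\tau .
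\end{equation}
At a given time the $\hat F(\tau)$ are commuting normal operators with a joint spectral measure on $\T$. Every holonomy state thus assigns a probability distribution to the conformal geometry of each slice. For bounded smooth $F$ we have, with no corrections in $\hbar$,
\begin{equation}
[\hat F,\hat p_X]=i\hbar\,\widehat{XF},\qquad
i\hbar\frac{d\hat F}{d\tau}=[\hat F,U_\tau^\dagger\hat H(\tau)U_\tau].
\end{equation}
The first relation holds on $U_\tau^\dagger C_c^\infty(\T)$, and the second holds between vectors in the domain of $\hat H(0)U$. A mapping class acts by conjugation, sending $\hat F(\tau)$ to $\widehat{F\circ\gamma}(\tau)$.

Taking $F$ to be the period matrix gives the direct analog of the torus modulus of \cite{CN}. It is a symmetric $g\times g$ matrix of commuting normal operators, has positive imaginary part, and transforms exactly under $\mathrm{Sp}(2g,\mathbb{Z})$.

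These operators are quantizations of the correct functions of the holonomies. Write $\Phi_\tau=(m_\tau,p_\tau)$. For bounded smooth $F$ and $\chi\in C_c^\infty(\PP)$, the theorem and \eqref{psido} give
\begin{equation}
\hat F(\tau)\,Q_\hol(\chi)=Q_\hol\big((F\circ m_\tau)\,\chi\big)+O(\hbar).
\end{equation}
The fundamental regions of \cite{CN2} also extend to every genus, as the orthogonal decomposition
\begin{equation}
\HH_\hol=\bigoplus_{\gamma\in\Gamma}U_\tau^\dagger L^2(\gamma\mathcal F),
\end{equation}
whose summands are permuted freely by $\Gamma$.

\subsection{Gauging the Mapping Class Group}

One may instead require wave functions to be invariant. The ADM space is then $L^2(\T/\Gamma)$. The holonomy space consists of the invariant solutions of $\bar\partial\Psi=0$ that are square integrable over $\PP/\Gamma$. For sufficiently small $\hbar$, the theorem holds for these spaces and for invariant $f\in\Sy$.

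To see this, note that $W$ descends to an isometry on the quotient, and that section 4.1 is unchanged. The appendix uses only Schur's test, local identities and the estimate \eqref{Hor}, all of which hold on the quotient. By \eqref{w}, $B$ is now Hilbert--Schmidt, so the argument for unitarity works with the ordinary trace. We may take for $V$ any unitary operator between the two spaces, provided the holonomy space is infinite dimensional.

To check this last point, choose a small ball $\mathcal O\subset\T$ disjoint from its translates. The sets $\mathcal O\times\gamma\mathcal O$ project to infinitely many disjoint subsets of $\PP/\Gamma$, all isomorphic as K\"ahler manifolds. On each of them place the same cut-off copy of the holomorphic Gaussian \eqref{frame}. Every linear combination of these functions satisfies $\|\bar\partial\Psi\|\le Ce^{-c/\hbar}\|\Psi\|$. By \eqref{Hor}, $\Pi_\hol$ is injective on their span when $\hbar$ is small, as required.

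\section{Conclusion}

The comparison of quantizations begun in \cite{CN} does not depend on the solvability of the torus. In every genus $g\ge2$ there is a unitary ADM evolution, and it is the Schr\"odinger picture of a theory whose Heisenberg states are wave functions of the holonomies. Unitarity, covariance, the canonical commutators and the equations of motion are exact. So is \eqref{area}, which shows that the mean area, if finite, tends to zero at both ends of York time.

Section 4.3 used nothing about $\Phi_0$ except that it is an equivariant canonical transformation onto $T^*\T$. Any other slicing whose reduced data define such a transformation can therefore be represented on the same space $\HH_\hol$, with the same $O(\hbar)$ matching of observables. Within this class, a change of slicing amounts to a change of operators, as Carlip and Nelson anticipated.

Three limitations should be stated. First, $U_\tau$ depends on $\eta$, $w$ and $\delta$. These choices resemble operator orderings, and by \eqref{main} they change the quantized observables in $\Sy$ only by $O(\hbar)$. Second, the constant in \eqref{main} is not claimed to be uniform near the singularities or as the surface degenerates. Third, our holonomy theory is the K\"ahler quantization of the space of solutions. We have not shown that it carries the exact quantum-group deformation of the trace algebra, which for the torus is the third quantization considered in \cite{CN}. That remains an open problem here.

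\appendix
\section{Appendix}

We prove \eqref{P1}--\eqref{P3} and the commutator estimate used in section 4.1. All estimates concern a set $\Gamma K$. By invariance they reduce to finitely many charts, and constants are uniform. Integrations by parts are justified by an invariant partition of unity on this set.

Write $\zeta=z-z'$ in a chart. All our kernels are properly supported in $(m,m')$. We say that a kernel has \emph{order} $k$ if, when one argument lies in $\Gamma K$, it is bounded by
\[
C_N\,\hbar^{k-d}\,(1+|\zeta|/\sqrt\hbar)^{-N}\qquad\hbox{for every }N.
\]
By Schur's test, such a kernel multiplied by $f\in\Sy$ is $O(\hbar^k)$. A factor of $\zeta$ raises the order by $1/2$.

\paragraph{Gaussian kernels.}
Let $J$ be an invariant almost complex structure for which $\omega(\cdot,J\cdot)$ is a Riemannian metric. Let $\mathcal E(z,z')$ be parallel transport by $\nabla$ along the short geodesic from $z'$ to $z$. Define the Hermitian kernel
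\begin{equation}
G_J(z,z')=(2\pi\hbar)^{-d}\,\mathcal E(z,z')\,e^{-\mathrm{dist}(z,z')^2/4\hbar},
\end{equation}
multiplied by a symmetric, invariant, properly supported cutoff near the diagonal. Derivatives of the cutoff contribute only exponentially small terms.

In the radial gauge about $z'$, we have $\mathcal E=1$ and $\theta=\frac12\omega(\zeta,\cdot)+O(|\zeta|^2)$. Let $\nabla'$ be the conjugate connection acting on $z'$. Up to kernels of order $0$,
\begin{equation}\label{dG}
\nabla_XG_J=-\frac{\omega(\zeta,JX+iX)}{2\hbar}\,G_J,\qquad
\nabla'_XG_J=\frac{\omega(\zeta,JX-iX)}{2\hbar}\,G_J .
\end{equation}
In particular, $\nabla_{\bar Z}G_J$ has order $0$ when $\bar Z$ has type $(0,1)$. The kernel of $[\tilde f,G_J]$ is
\[
\big(f(z)-f(z')\big)G_J-i\hbar(\nabla_{X_f}+\nabla'_{X_f})G_J .
\]
Its terms linear in $\zeta$ are $df(\zeta)-\omega(\zeta,X_f)=0$. Thus
\begin{equation}\label{Gcomm}
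[f,G_J]=O(\hbar^{1/2}),\qquad[\tilde f,G_J]=O(\hbar).
\end{equation}

Consider next flat space with constant $J$ and no cutoff. The components of $\nabla$ generate a Heisenberg algebra, and $L^2(\mathbb{R}^{2d})$ is its Schr\"odinger representation tensored with a multiplicity space. The operator $G_J$ is $|0_J\rangle\langle0_J|\otimes1$, where $|0_J\rangle$ is the Gaussian annihilated by $\nabla^{0,1}$. Hence $G_JG_{J'}G_J=\sigma G_J$, with $\sigma=|\langle0_J|0_{J'}\rangle|^2>0$.

On $\PP$, we freeze the coefficients at $z$ in a Darboux chart. This changes each kernel by one of order $1/2$, so
\begin{equation}\label{GGG}
fG_JG_{J'}G_J=\sigma fG_J+O(\hbar^{1/2}).
\end{equation}
We shall show that each of our projections satisfies
\begin{equation}\label{lead}
f\,\Pi=fG_J+O(\hbar^{1/2})
\end{equation}
for a suitable $J$. Then \eqref{P1} follows from \eqref{Gcomm}. Estimate \eqref{P3} follows from \eqref{GGG}, after inserting cutoffs from $\Sy$ between the factors.

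For \eqref{P2} it is enough to prove
\begin{equation}\label{suff}
(1-\Pi)\tilde f\,\Pi=O(\hbar),\qquad\nabla_{\bar Z}\Pi=O(1),
\end{equation}
for $(0,1)$ fields $\bar Z$ with coefficients in $\Sy$. Indeed, split $X_f$ into its two types and integrate the $(1,0)$ part by parts, as in \cite{Tuy}. The second estimate then gives $\Pi\nabla_{X_f}\Pi=O(1)$, so $\Pi\tilde f\,\Pi=\Pi f\Pi+O(\hbar)$.

\paragraph{The ADM projection.}
Let $J_\adm$ correspond to the Sasaki metric on $T^*\T$. Use Weil--Petersson normal coordinates centered at $m'$. In these coordinates the Sasaki metric at $z'$ is $|dm|^2+|dp|^2$, and $\exp_m^{-1}x=x-m+O((|x|+|m|)^3)$. Put $x=\sqrt\hbar\,y$, $m=\sqrt\hbar\,a$ and $p'-p=\sqrt\hbar\,b$. For $z\in\Gamma K$, equation \eqref{W} gives
\[
\Pi_\adm(z,z')=\frac{e^{ip\cdot m/\hbar}}{(2\pi\hbar)^d}\int e^{ib\cdot y}
\Big[\pi^{-d/2}e^{-(|y|^2+|y-a|^2)/2}+\sqrt\hbar\,F_\hbar(y,a,p)\Big]dy .
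\]
The remainder $F_\hbar$ does not involve $p'$. By Taylor's formula, it and its $p$ derivatives are bounded in the Schwartz space of $(y,a)$. Its Fourier transform is therefore Schwartz in $(a,b)$, for all values of $p'$.

The first term integrates to
\[
(2\pi\hbar)^{-d}\,e^{i(p+p')\cdot m/2\hbar}\,e^{-(|a|^2+|b|^2)/4}.
\]
This is $G_{J_\adm}$ up to a factor $\exp O(|\zeta|^3/\hbar)$ near the diagonal. Thus $M=\Pi_\adm-G_{J_\adm}$ is Hermitian of order $1/2$. Its covariant derivative in $z$ has order $0$, since the potential $\theta$ cancels the $m$ derivative of the prefactor $e^{ip\cdot m/\hbar}$.

This proves \eqref{lead}. With \eqref{dG}, it also proves the second part of \eqref{suff}. Moreover, $[f,M]$, $\hbar\nabla_{X_f}M$ and $\hbar M\nabla_{X_f}$ are all $O(\hbar)$. Adding \eqref{Gcomm} gives $[\tilde f,\Pi_\adm]=O(\hbar)$, and hence the first part of \eqref{suff}.

\paragraph{The holonomy projection.}
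The H\"ormander--Demailly estimate for top forms \cite[Theorem VIII.6.1]{Dem} requires that the manifold admit some complete K\"ahler metric. The metric used in the estimate need not be complete. An invariant complete K\"ahler metric exists on $\T$ \cite{McM}, and hence on $\PP$ and on its quotient by a torsion-free normal subgroup of finite index in $\Gamma$. The curvature of our weight is $\omega/\hbar$. On both $\PP$ and $\PP/\Gamma$ we therefore have
\begin{equation}\label{Hor}
\|(1-\Pi_\hol)\Psi\|\le C\hbar^{1/2}\|\bar\partial\Psi\| .
\end{equation}

We follow the local method of \cite{BBS}. Around $z\in\Gamma K$ choose holomorphic coordinates, again called $\zeta$, that are orthonormal at $z$. Removing the pluriharmonic terms of degree at most two from the K\"ahler potential produces a local solution of $\bar\partial e=0$ of the form
\begin{equation}\label{frame}
e(z')=\mathcal E(z',z)\exp\big[-|\zeta|^2/4\hbar+O(|\zeta|+|\zeta|^3/\hbar)\big].
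\end{equation}
For $\Psi\in\HH_\hol$, the ratio $\Psi/e$ is holomorphic. Cauchy's estimates on balls of radius $\sqrt\hbar$ give
\begin{equation}\label{cauchy}
\|\nabla\Psi\|_{L^2(\Gamma K)}\le C\hbar^{-1/2}\|\Psi\| .
\end{equation}

Apply the mean value property to $\Psi/e$, with the weight $e^{-|\zeta|^2/2\hbar}$ cut off radially on a small fixed ball. It reproduces $\Psi(z)$ by a kernel that differs from $G=G_{J_\hol}$ by one of order $1/2$. Thus $f\Pi_\hol=fG\Pi_\hol+O(\hbar^{1/2})$. On the other hand, $\bar\partial G\bar f=O(1)$ by \eqref{dG}, so \eqref{Hor} gives $(1-\Pi_\hol)G\bar f=O(\hbar^{1/2})$. Taking the adjoint and combining the two statements proves \eqref{lead}.

The second part of \eqref{suff} is immediate from \eqref{holo}. For the first, use the identity $[\nabla_X,\tilde f]=i\hbar\nabla_{[X_f,X]}$, which follows because $\nabla$ has curvature $-i\omega/\hbar$. For $\Psi\in\HH_\hol$ and $\bar Z$ of type $(0,1)$, it gives
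\[
\big(\nabla_{\bar Z}+i\beta(\bar Z)\big)\tilde f\Psi=i\hbar\nabla_{[X_f,\bar Z]}\Psi+O(\hbar)\Psi .
\]
By \eqref{cauchy}, $\|\bar\partial\tilde f\Psi\|\le C\hbar^{1/2}\|\Psi\|$. One more application of \eqref{Hor} completes the proof of \eqref{suff}.

\paragraph{Commutators with the Hamiltonian.}
Let $\check f$ be the inverse Fourier transform of $f\in\Sy$ in $p$. The kernel of $Q_\adm(f)$ at $(x,x')$ is
\[
\hbar^{-d}\int\check f\Big(m,\frac{v-v'}\hbar\Big)\,\kappa(m,x)\,\kappa(m,x')\,(jj')^{-1/2}\,\dv(m),
\]
where $v'$ and $j'$ refer to $x'$. Put $x'=x-\hbar y$ and $m=x+\sqrt\hbar\,a$ in a chart, and expand in $\sqrt\hbar$. The integrand has Gaussian decay in $a$ and rapid decay in $y$. Its term of order $\sqrt\hbar$ is odd in $a$ and integrates to zero. The kernel is therefore $\hbar^{-d}[\check f(x,y)+O(\hbar)]$, with a remainder that is uniformly Schwartz in $y$ together with its $x$ derivatives.

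So $Q_\adm(f)$ is a properly supported pseudodifferential operator with symbol $f+O(\hbar)$; compare \cite{WZ}. The standard composition formula \cite{Zwo} gives
\begin{equation}\label{psido}
\begin{aligned}
{}[Q_\adm(f),Q_\adm(f')]&=i\hbar\,Q_\adm(\{f,f'\})+O(\hbar^2),\\
F\,Q_\adm(f)&=Q_\adm(Ff)+O(\hbar),
\end{aligned}
\end{equation}
the latter for smooth $F$ on $\T$ and compactly supported $f$.

Finally, suppose $f$ is supported in $\Gamma K$, and choose an invariant $\chi\in\Sy$ equal to $1$ on a neighborhood of that set. The kernel of $\Pi_\adm$ has order $0$, and $H$ grows at most linearly by \eqref{growth}. Schur's test gives $(1-\chi)H\,\Pi_\adm f=O(\hbar^N)$ for every $N$. Hence $Q_\adm(f)$ maps into the domain of $\hat H$, and
\[
\hat HQ_\adm(f)=Q_\adm(\chi H)\,Q_\adm(f)+O(\hbar^N).
\]
With the adjoint relation and \eqref{psido}, this yields
\begin{equation}\label{Hcomm}
[\hat H(\tau),Q_\adm(f)]=i\hbar\,Q_\adm(\{H,f\})+O(\hbar^2),
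\end{equation}
uniformly for bounded $\tau$, and for $f$ with a common $K$ and common bounds on its derivatives.

\begin{thebibliography}{99}\small
\bibitem{Mon} V. Moncrief, J. Math. Phys. 30 (1989) 2907.
\bibitem{HN} A. Hosoya and K. Nakao, Class. Quantum Grav. 7 (1990) 163.
\bibitem{Wit} E. Witten, Nucl. Phys. B311 (1988) 46.
\bibitem{CN} S. Carlip and J. E. Nelson, Comparative quantizations of (2+1)-dimensional gravity, gr-qc/9411031.
\bibitem{CN2} S. Carlip and J. E. Nelson, The quantum modular group in (2+1)-dimensional gravity, gr-qc/9807087.
\bibitem{Car} S. Carlip, (2+1)-dimensional Chern--Simons gravity as a Dirac square root, hep-th/9109006.
\bibitem{And} A. Anderson, Unitary equivalence of the metric and holonomy formulations of 2+1 dimensional quantum gravity on the torus, gr-qc/9210007.
\bibitem{Eza} K. Ezawa, Phys. Rev. D49 (1994) 5211.
\bibitem{Rev} S. Carlip, Quantum gravity in 2+1 dimensions, arXiv:2312.12596, section 3.5.
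\bibitem{Ver} H. Verlinde, Nucl. Phys. B337 (1990) 652.
\bibitem{KP} J. Kim and M. Porrati, On a canonical quantization of 3D anti de Sitter pure gravity, arXiv:1508.03638.
\bibitem{Ebe} L. Eberhardt, Off-shell partition functions in 3d gravity, arXiv:2204.09789.
\bibitem{CEZ} S. Collier, L. Eberhardt and M. Zhang, Solving 3d gravity with Virasoro TQFT, arXiv:2304.13650.
\bibitem{Puz} R. Puzio, The Gauss map and 2+1 gravity, gr-qc/9403012.
\bibitem{KS} K. Krasnov and J.-M. Schlenker, Minimal surfaces and particles in 3-manifolds, math/0511441.
\bibitem{SS} C. Scarinci and J.-M. Schlenker, Symplectic Wick rotations between moduli spaces of 3-manifolds, arXiv:1411.4772.
\bibitem{MST} F. Mazzoli, A. Seppi and A. Tamburelli, Para-hyperK\"ahler geometry of the deformation space of maximal globally hyperbolic anti-de Sitter three-manifolds, arXiv:2107.10363.
\bibitem{KimS} H. K. Kim and C. Scarinci, A quantization of moduli spaces of 3-dimensional gravity, arXiv:2112.13329.
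\bibitem{Cha} L. Charles, Semi-classical properties of geometric quantization with metaplectic correction, math/0602168.
\bibitem{WZ} J. Wunsch and M. Zworski, Trans. Amer. Math. Soc. 353 (2001) 1151.
\bibitem{OZ} B. {\O}rsted and G. Zhang, Indiana Univ. Math. J. 43 (1994) 551.
\bibitem{AMT} L. Andersson, V. Moncrief and A. Tromba, J. Geom. Phys. 23 (1997) 191.
\bibitem{Mess} G. Mess, Geom. Dedicata 126 (2007) 3.
\bibitem{BBZ} T. Barbot, F. B\'eguin and A. Zeghib, Geom. Dedicata 126 (2007) 71.
\bibitem{Wol} S. Wolpert, J. Differential Geom. 25 (1987) 275.
\bibitem{Kis} J. Kisy\'nski, Studia Math. 23 (1964) 285; for an exposition see A. Balmaseda, D. Lonigro and J. M. P\'erez-Pardo, arXiv:2112.11063.
\bibitem{Hor} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed. (North-Holland, 1990).
\bibitem{Ati} M. F. Atiyah, Ast\'erisque 32--33 (1976) 43.
\bibitem{Tuy} G. M. Tuynman, J. Math. Phys. 28 (1987) 2829.
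\bibitem{Dem} J.-P. Demailly, {\it Complex Analytic and Differential Geometry} (Institut Fourier, 2012).
\bibitem{McM} C. McMullen, Ann. of Math. 151 (2000) 327.
\bibitem{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, Ark. Mat. 46 (2008) 197.
\bibitem{Zwo} M. Zworski, {\it Semiclassical Analysis} (American Mathematical Society, 2012), chapters 4 and 14.
\end{thebibliography}

\end{document}
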